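# An optimal criterion for the classical limit of quantized Kronecker flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\nu(E)$ and $N(E)$ count the frequencies and the energy eigenvalues, up to $E$, of an infinite dimensional quantized Kronecker flow. We prove that the flow has a classical limit and is quantum ergodic whenever $N$ grows subexponentially and $\log(N/\nu)\ge(\log N)^\epsilon$ for some $\epsilon>0$. No regularity of the frequencies is assumed. The condition is optimal: the theorem fails if the right hand side is replaced by any function of the form $(\log N)^{o(1)}$. We also find the limit state when the frequencies are the logarithms of the primes.

## I. Introduction

In this paper we find an optimal growth condition under which a quantized Kronecker flow has a classical limit. Such a flow describes infinitely many oscillators with independent frequencies. Its classical limit is obtained by averaging an observable over the $N(E)$ eigenstates of energy at most $E$ and letting $E\to\infty$.

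Our starting point is the work of Klimek and Leśniewski [KL]. They reduce the existence of the limit, and with it quantum ergodicity in the sense of Zelditch [Z], to the relation
$$N(E+1)/N(E)\to1, \tag{R}$$
which they derive from a tauberian theorem. The hypotheses of that theorem force the number $\nu(E)$ of frequencies up to $E$ to grow at most polynomially.

More is known about (R) in the theory of partitions and logical zero-one laws [Bu]. Extending work of Bateman and Erdős [BE], Bell [B] showed that a polynomial bound alone suffices, in both additive and multiplicative number systems. Bell and Burris went further for integer frequencies. If there are $p(n)$ generators and $a(n)$ elements of size $n$, then $a(n+1)/a(n)\to1$ provided that $p(n+1)/p(n)\to1$ [BB1]. By their Sandwich Theorem [BB2], the same holds if $\dot p(n)\le p(n)=O(\dot a(n))$ for a comparison system already known to have the ratio property. To our knowledge these are the strongest general results. Beyond polynomial growth, they require either regular multiplicities or a regular subsystem.

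We require neither. Two conditions are necessary for (R): $\log N(E)=o(E)$ and $\nu(E)=o(N(E))$. We show that they become sufficient when the second is strengthened to
$$\nu(E)\le N(E)\exp\big(-(\log N(E))^\epsilon\big)$$
for some $\epsilon>0$, and that no saving of smaller order is enough.

The proof uses no asymptotic formula for $N$. If (R) fails, we construct an infinite sequence of occupation numbers whose entropy cannot be raised much by any exchange of quanta. We then show that no such sequence exists.

Section II contains the statements and their operator algebraic consequences. The sequence of occupation numbers is constructed in Section III and ruled out in Section IV. Appendix A proves the counting inequality behind the construction, and Appendix B gives the examples which show optimality.

## II. Kronecker flows and their limits

In this section we recall the setting of [KL] and formulate our results.

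**II.A.** Let $\Omega_+=\{\omega_1<\omega_2<\dots\}$ be the positive part of a Kronecker system. Thus $\omega_i\to\infty$, and the $\omega_i$ are independent over $\mathbb Z$. (Only linear independence is used.) On $l^2(\mathbb N[\Omega_+])$, with canonical basis $e(\eta)$, set
$$H_+e(\eta)=\eta e(\eta),\qquad U(t)=e^{itH_+},\qquad u_\xi e(\eta)=e(\eta+\xi).$$
The isometries $u_\xi$ generate the Toeplitz algebra $\mathcal A_+$. The symbol map $\pi$ sends $\mathcal A_+$ onto the continuous functions on the infinite torus, and carries the quantum dynamics to the Kronecker flow [KL, Section II]. Let $\tau(a)$ be the Haar integral of $\pi(a)$, and put
$$\tau_E(a)=\frac1{N(E)}\sum_{\eta\le E}(e(\eta),ae(\eta)),\qquad S(E)=\log N(E).$$

**Definition II.1.** The flow *has a classical limit* if $\tau_E(a)\to\tau(a)$ for all $a\in\mathcal A_+$. It is *quantum ergodic* if the time average of each $a$ equals $\tau(a)I+A$, with $\tau_E(A^*A)\to0$.

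Since Haar measure has full support, the first property gives all four assertions of [KL, Theorem II.3]. The second is the assertion of [KL, Theorem II.4]. We shall also use the standing assumption of [KL],
$$\sum_ie^{-s\omega_i}<\infty\quad\text{for all }s>0, \tag{II.1}$$
which is equivalent to $S(E)=o(E)$.

**Proposition II.2.**

1. *The states $\tau_E$ converge if and only if, for some $\beta\in[0,\infty]$, we have $N(E-\eta)/N(E)\to e^{-\beta\eta}$ for all nonzero $\eta\in\mathbb N[\Omega_+]$. In that case $\beta=\lim S(E)/E$.*
2. *The flow has a classical limit if and only if (R) holds. It is then quantum ergodic, (II.1) holds, and $\nu=o(N)$.*
3. *If (II.1) holds and (R) fails, the states $\tau_E$ have no limit.*

*Proof.* The operators $u_\eta u_\xi^*$ span a dense subalgebra, and
$$\tau_E(u_\eta u_\xi^*)=\delta_{\eta\xi}\,N(E-\eta)/N(E).$$
If these ratios converge, their limit is multiplicative in $\eta$ and nonincreasing in the real number $\eta$. Hence it equals $e^{-\beta\eta}$. Summing the increments $S(E)-S(E-\omega_1)$ identifies $\beta$.

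As $\tau(u_\eta u_\xi^*)=\delta_{\eta\xi}$, the limit is $\tau$ exactly when $\beta=0$, that is, when (R) holds. Part 3 follows. Counting the states with no quantum of frequency $\omega_1$ gives $\nu(E)\le N(E)-N(E-\omega_1)$, so (R) implies $\nu=o(N)$.

Finally, time averaging fixes $u_\eta u_\eta^*$ and annihilates $u_\eta u_\xi^*$ for $\eta\ne\xi$. By density, the time average of every $a$ exists in norm and has constant symbol $\tau(a)$. Thus $\pi(A)=0$ and $\tau(A^*A)=0$. $\square$

**Remark.** The case $\Omega_+=\{\log p\}$ was left open in [KL]. Here $N(E)=\lfloor e^E\rfloor$, so $\tau_E$ converges with $\beta=1$. The limit is the KMS$_1$ state of [BC] and [KL, Proposition II.2]. Quantum ergodicity fails, because the invariant projection $u_{\log2}u_{\log2}^*$ has limiting variance $1/4$.

**II.B.** We come to the main result.

**Theorem II.3.** *Assume (II.1), and suppose that for some $\epsilon>0$ and all large $E$,*
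$$\nu(E)\le N(E)\,e^{-S(E)^\epsilon}. \tag{II.2}$$
*Then (R) holds, so the flow has a classical limit and is quantum ergodic. More generally, it is enough that for all large $E$,*
$$\nu(E)\le\max\big\{N(E)e^{-S(E)^\epsilon},\ C\,N^0(E)\big\}, \tag{II.3}$$
*where $N^0$ is the counting function of a subfamily $\Omega^0\subset\Omega_+$ which satisfies (R).*

The second term in (II.3) is the analog of the Sandwich Theorem of [BB2]. The new content is the first term. Our proof of (R) allows repeated and dependent frequencies, so it applies to weighted partitions and to Beurling integers as well.

**Corollary II.4.** *The flow has a classical limit and is quantum ergodic in each of the following cases:*

1. *$\nu(E)=O(E^\gamma)$ for some $\gamma$;*
2. *$\nu(2E)\le\nu(E)^{2-\epsilon}$ for some $0<\epsilon<1$ and all large $E$;*
3. *$\nu(E)\ge cE^a$ for some $a,c>0$ and all large $E$, and $\log\nu(E)=o(E^{a/(a+1)})$.*

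*Proof.* In each case $\log\nu(E)=o(E)$, which gives (II.1). It suffices to check that $\nu\le N^{1-\epsilon'}$ for some $\epsilon'>0$. In case 1, $N$ grows faster than every power of $E$. In case 2, use $N(E)\ge\nu(E/2)^2/2$. In case 3, take $k=\lfloor c'E^{a/(a+1)}\rfloor$ with $c'$ small. Then $\nu(E/k)\ge2k$, and so $N(E)\ge2^k$. $\square$

Case 1, which is Bell's, already contains the theorem of [KL]. Indeed, let $\phi(\sigma)=-\sum_i\log(1-e^{-\sigma\omega_i})$. Their hypothesis $\sigma\phi'''/\phi''=O(1)$ gives $\phi''(\sigma)=O(\sigma^{-\gamma})$ for some $\gamma$, while $\phi''(\sigma)\ge e^{-1}\omega_1^2\,\nu(1/\sigma)$.

**II.C.** The next theorem settles which savings in (II.2) are sufficient.

**Theorem II.5.** *Let $f:[1,\infty)\to[1,\infty)$ be nondecreasing, with $f(x)/\sqrt x$ nonincreasing. The following are equivalent.*

1. *Every Kronecker system which satisfies (II.1), and for which $\nu(E)\le N(E)e^{-f(S(E))}$ for all large $E$, has a classical limit.*
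2. *$\liminf_{x\to\infty}\log f(x)/\log x>0$.*

Theorem II.3 shows that 2 implies 1. The converse is proved in Appendix B.

Any locally bounded $f(x)=x^{o(1)}$ lies below $\sup_yf(y)\min(1,\sqrt{x/y})$, which has the required monotonicity and is again $x^{o(1)}$. So no such saving suffices. In particular, (II.1) and $\nu=o(N)$ together do not imply the existence of the limit.

## III. Stable profiles

In this section we begin the proof of Theorem II.3 by describing what a failure of (R) would produce. From now on $\omega_1\le\omega_2\le\cdots$ may have repetitions, and $N$ counts with multiplicity. Decreasing $\epsilon$ and rescaling the energy, we assume that $\epsilon\le1$ and $\omega_1>1$.

**III.A.** A *configuration* is a finitely supported sequence $c=(c_i)$ of nonnegative integers. It has $c_i$ quanta in mode $i$, and energy $|c|=\sum c_i\omega_i$. Let $P_E$ be the uniform probability on the $N(E)$ configurations with $|c|\le E$.

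The *level* of mode $i$ is $\lceil\omega_i\rceil\ge2$. Let $m_t$ be the number of modes of level $t$. The *profile* of $c$ is the sequence $n=(n_t)$, where $n_t$ is the number of quanta of level $t$. Level $t$ is *occupied* if $n_t\ge1$. We write $\mathbf 1_t$ for the profile of a single quantum of level $t$, and set
$$L_y=1+\sum_{t<y}tn_t,\qquad \kappa(k)=\prod_{t:\,k_t>0}t^2(1+k_t)^2 .$$
Note that $\sum_k\kappa(k)^{-1}<\infty$, the sum being over all finitely supported profiles. We shall also use the following fact.

$(*)$ *For any $Q>0$, at most $Q$ configurations supported on the levels below $y$ satisfy $N(L_y)<Q$.*

Indeed, all of them have energy at most the largest of their values $L_y$.

For $k$ supported in $[y,\infty)$, let $N(r;y,k)$ be the number of configurations of energy at most $r$ whose profile agrees with $k$ on $[y,\infty)$. We call $n$ *$C_0$-stable* if
$$N(r;y,k)\le C_0\,y^2\kappa(k)\kappa(l)\,N(L_y)\prod_t\binom{n_t+k_t}{k_t}\binom{m_t+n_t-1}{l_t}\binom{n_t}{l_t}^{-1} \tag{III.1}$$
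for all integers $y\ge2$ and all finitely supported $k,l$ with support in $[y,\infty)$ and $l\le n$. Here
$$r=\chi+\sum_t(t-1)l_t,$$
where $\chi=1$ if some level below $y$ is occupied, and $\chi=0$ otherwise. Informally, (III.1) says that little entropy is gained by removing the quanta $l$ and all quanta below level $y$, and spending the released energy in another way.

**III.B.** The following proposition holds under the hypotheses of Theorem II.3.

**Proposition III.1.** *If (R) fails, there is a $C_0$-stable sequence $n$, for some $C_0$, which has infinitely many occupied levels and satisfies*
$$N(t)\ge m_t\,e^{S(t)^\epsilon},\qquad S(t)\le L_t^{1/\epsilon} \tag{III.2}$$
*at all large occupied levels $t$.*

*Proof.* Let $\mathcal B$ be the event $|c|>E-1$. There is $\rho>0$ such that $P_E(\mathcal B)\ge5\rho$ along a sequence $E\to\infty$. In each of the first four steps we discard from $\mathcal B$ a set of probability at most $\rho$. All constants are independent of $E$.

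*Step 1.* By Lemma A.1, for $C_0$ large we may discard the configurations whose profile is not $C_0$-stable.

*Step 2.* Let $\Omega'$ be a subfamily whose counting function $N'$ satisfies (R). Let $T'$ be $E$ minus the energy of the quanta outside $\Omega'$. Conditioning on these quanta gives
$$P_E(\mathcal B,\ T'>K)\le\sup_{T>K}\big(1-N'(T-1)/N'(T)\big), \tag{III.3}$$
which tends to $0$ as $K\to\infty$. A family of $d<\infty$ modes has $N'(T)\sim\text{const}\cdot T^d$, so it satisfies (R). We apply (III.3) to the modes of level at most $t$, with error $2^{-t}\rho$. Hence we may assume that $n_t\le K_t$ for all $t$.

*Step 3.* Condition (II.2) is the case $\Omega^0=\emptyset$ of (II.3). Since (R) fails, $\Omega^0$ is a proper subfamily. Adjoin one more frequency $\omega$ to it, obtaining $\Omega^1$ with counting function
$$N^1(T)=\sum_{j\ge0}N^0(T-j\omega).$$
Then $N^0=o(N^1)$. Since $N^1(T)-N^1(T-\omega)=N^0(T)$, the function $N^1$ satisfies (R).

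Call a mode $i$ *exceptional* if $\nu(\omega_i)\le CN^0(\omega_i+1)$. At most $CN^0(T+1)$ exceptional modes have frequency at most $T$. If $i$ is large and not exceptional, then (II.2) holds throughout $[\omega_i,\omega_i+1]$.

By (III.3) for $\Omega^1$, we may assume that $T'\le K$. Then no mode of $\Omega^1$ with frequency above $K$ is occupied. Suppose that an exceptional mode outside $\Omega^1$, with frequency above $K'$, is occupied. Delete one of its quanta and all the quanta in $\Omega^1$. The result $c^*$ has $T:=E-|c^*|>K'$, and it arises from at most $N^1(K)\,CN^0(T+1)$ configurations. The sum of $N^1(E-|c^*|)$ over all $c^*$ supported outside $\Omega^1$ is $N(E)$. So this event has probability at most
$$N^1(K)\sup_{T>K'}CN^0(T+1)/N^1(T),$$
which is small for large $K'$. Thus we may assume that no large exceptional mode is occupied. This gives the first inequality in (III.2).

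*Step 4.* Fix a large nonexceptional mode $i$, of level $t$. Consider the event that $i$ is the lowest occupied mode of level $t$ and that $S(L_t)<\frac12S(\omega_i)^\epsilon$. Given the part of $c$ in the modes $\ge i$, fact $(*)$ leaves at most $\exp(\frac12S(\omega_i)^\epsilon)$ choices for the rest.

On the other hand, one quantum in mode $i$ can be replaced by any configuration in the modes $<i$ of energy at most $\omega_i$. There are at least $N(\omega_i)-\nu(\omega_i)\ge N(\omega_i)/2$ of these, and the replacement is injective. The event therefore has probability at most
$$\frac{2\exp(\frac12S(\omega_i)^\epsilon)}{N(\omega_i)}\le\frac2i\exp\big(-\tfrac12(\log i)^\epsilon\big).$$
This is summable in $i$. So we may assume that $S(L_t)\ge\frac12S(t-1)^\epsilon$ at all large occupied levels.

A configuration with at least two quanta and energy at most $t$ is the sum of two configurations of energy at most $t-1$. Hence $N(t)\le1+\nu(t)+N(t-1)^2$. At a large occupied level we have $\nu(t)\le N(t)/2$, and so $S(t)\le3S(t-1)$. Since $S(L)=o(L)$, the second inequality in (III.2) follows.

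*Step 5.* For each $E$ in our sequence, choose one of the remaining configurations. By Step 2, their profiles converge pointwise along a subsequence. Each of the inequalities (III.1), (III.2) involves finitely many $n_t$, so it passes to the limit.

Suppose that the limit has finite support. The energies of the chosen configurations tend to infinity, so their lowest occupied level $t$ beyond this support exists and tends to infinity. But $L_t$ is eventually constant, contrary to (III.2). $\square$

## IV. Nonexistence of stable profiles

In this section we complete the proof of Theorem II.3 by showing that the sequence $n$ of Proposition III.1 cannot exist. For occupied $t$ we set
$$a_t=\log(m_t/n_t),\qquad s_t=a_t/t .$$
The number $s_t$ acts as an inverse temperature at level $t$, and it must tend to zero. We shall see that it can fall appreciably only across a wide gap of empty levels. After such a fall, the occupation numbers are too small to permit another large one.

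**IV.A.** Take $k=0$ and $l=\mathbf 1_t$ in (III.1), with $y$ fixed. The left side is at least a constant times $t^{\nu(y-1)}$, and the right side is $O(t^2(1+m_t/n_t))$. Since $y$ is arbitrary and $m_t\le N(t)$, we get, along occupied levels,
$$a_t/\log t\to\infty,\qquad s_t\to0 . \tag{IV.1}$$

Next take $y=2$. Whenever $l\le n$ and $\sum tk_t\le\sum(t-1)l_t$, we obtain
$$\sum_tg_t(k_t)\le\sum_th_t(l_t)+\log\big(4C_0\kappa(k)\kappa(l)\big), \tag{IV.2}$$
where
$$g_t(j)=\log\frac{\binom{m_t+j-1}{j}}{\binom{n_t+j}{j}},\qquad h_t(j)=\log\frac{\binom{m_t+n_t-1}{j}}{\binom{n_t}{j}} .$$
We refer to (IV.2) as *removing $l$ and adding $k$*. At an occupied level,
$$g_t(j)\ge j\big(a_t-\log(1+j/n_t)\big),\qquad h_t(j)\le j\log\frac{m_t+n_t}{n_t-j+1}. \tag{IV.3}$$

Fix the integers
$$b=\lceil10/\epsilon\rceil,\qquad B=b+7,\qquad A=2B+6 .$$
Below, $p$ is always a sufficiently large occupied level, and implied constants do not depend on it. We claim that
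$$g_p(j)\ge\tfrac18p^B(n_p+\log j)\qquad\text{if }j\ge n_pp^{2B}. \tag{IV.4}$$
Indeed, $g_p(j)=\sum_{n_p<i<m_p}\log(1+j/i)$, and $m_p>n_pp^B$ by (IV.1). The terms with $i\le n_pp^B$ contribute at least $\frac12n_pp^BG$, where $G=\log(j/(n_pp^B))\ge B\log p$. Moreover, $n_p+\log j\le2n_p+2G\le4n_pG$.

**IV.B.** Put $w_t=t^3n_t$. Then $L_y\le\max_{t<y}w_t$ as soon as some level below $y$ is occupied.

We define a chain of occupied levels $p_1<p_2<\cdots$, starting from the lowest one. Given $p=p_i$, let $q_0$ be the least level with $w_{q_0}\ge p^3w_p$. Let $q=p_{i+1}$ maximize $w_t$ over $t\le\max(q_0,p^2)$.

By induction, $w_p\ge w_t$ for all $t\le p$, and so $q\ge q_0>p$. If $q>p^2$, then $q=q_0$ and $L_q\le n_pp^6$. Also $p_{i+2}>p_i^2$. Hence $\sum1/p_i<\infty$ and, for large $I$,
$$\sum_{i\ge I}\frac{\log p_i}{p_i}\le\frac{3\log p_I}{p_I}. \tag{IV.5}$$

**Lemma IV.1.** *For consecutive levels $p<q$ of the chain,*
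$$s_q\ge s_p-\frac{\log(1+q/n_p)}p-\frac{3\log p}p .$$

*Proof.* Let $\ell=\lceil p^2/q\rceil\le p$, $H=\ell q\ge p^2$, and $j=\lfloor\ell(q-1)/p\rfloor$. Since $qn_q\ge w_q^{1/3}\ge p^2$, we have $\ell\le n_q$. Remove $\ell\mathbf 1_q$ and add $j\mathbf 1_p$. We have
$$(1-2/p)H\le jp\le H,\qquad 1+j/n_p\le2p(1+q/n_p),\qquad h_q(\ell)\le\ell(a_q+\log2\ell).$$
The last term of (IV.2) is $O(\log H)$. Dividing (IV.2) by $H$ gives
$$(1-2/p)s_p-\frac1p\log\big(2p(1+q/n_p)\big)\le s_q+\frac{\log2p}p+O\Big(\frac{\log p}{p^2}\Big).$$
Since $s_p\le1$, the lemma follows. $\square$

Call a step $(p,q)$ of the chain a *drop* if
$$s_q<s_p-A\,\frac{\log p}p .$$
There are infinitely many drops. Otherwise (IV.5) and (IV.1) would give $\liminf s_{p_i}\ge(a_{p_I}-3A\log p_I)/p_I>0$ for a large $I$, contrary to $s_t\to0$.

**Lemma IV.2.** *Let $(p,q)$ be a drop, and put $Y=n_pp^6+\log q$. Then $L_q\le n_pp^6$ and $a_q\ge p^bY$.*

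*Proof.* Lemma IV.1 gives $q\ge n_pp^{A-4}>p^2$, whence the first claim. With $j=\lfloor(q-1)/p\rfloor\ge n_pp^{2B}$, inequality (IV.4) yields
$$S(q-1)\ge g_p(j)\ge p^{b+1}Y/16 .$$
Now (III.1) with $y=q$, $k=0$ and $l=\mathbf 1_q$ gives $a_q\ge S(q-1)-O(Y)$. $\square$

**IV.C.** The following lemma is the main step.

**Lemma IV.3.** *Let $(p,q)$ be a drop, and put $\delta=s_q/p$. Then $\log(1+n_u)\le\delta u$ for all $u\ge q$.*

*Proof.* Set $D=pY$. By Lemma IV.2, $q\ge\delta q\ge p^9Y$, and therefore
$$D+6\log v\le\delta v/4\qquad\text{for all }v\ge q. \tag{IV.6}$$
Define
$$\lambda=\sup_{v\ge q}\frac{\log(1+n_v)+D+6\log v}v .$$
Since $n_v\le m_v=e^{o(v)}$, we have $\lambda\le1$, and the supremum is attained at some level $u$. Suppose that the lemma is false. Then $\lambda>\delta$ and $\log(1+n_u)\ge3\lambda u/4$.

*Step 1: the level $u$ is at most a power of $q$.* Apply (III.1) with $y=q$ and $l=\mathbf 1_u$, so that $r=u$. We use $\kappa(k)\le\prod v^{4k_v}$, $\binom{n_v+k_v}{k_v}\le(1+n_v)^{k_v}$ and $N(L_q)\le e^Y$. This gives
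$$N(u;q,k)\le\frac{m_u\,u^5e^Y}{1+n_u}\prod_v\big(v^4(1+n_v)\big)^{k_v}. \tag{IV.7}$$
Write $\|k\|=\sum k_v$. By the choice of $u$,
$$N(u;q,k)\le m_u\,u^{11}e^{Y+D}\exp\Big(-D\|k\|-\lambda\big(u-\textstyle\sum vk_v\big)\Big)\prod_vv^{-2k_v}. \tag{IV.8}$$
The left side vanishes unless $\sum(v-1)k_v\le u$. In that case the argument of $\exp$ is at most $-(D-1)\|k\|$. Also $\sum_k\prod v^{-2k_v}\le2$. Summing over $k$, we find $N(u)\le2m_uu^{11}e^{Y+D}$.

Now $S(u)\ge\log(1+n_u)\ge u/q$ and $D\le q$. So (III.2) gives $(u/q)^\epsilon\le12\log u+2q$. Hence $u\le q^{3/\epsilon}$, and in particular $\log u=O(Y)$.

*Step 2: there is a second heavily occupied level near $u$.* Put
$$X=D/\delta=p^2Y/s_q\le q/p^8 .$$
Call a level $v$ *crowded* if $\max(q,u-X)\le v\le u$ and $1+n_v>e^{\lambda u/2}$. The level $u$ is crowded.

Recall that $u^{11}e^Y=e^{O(Y)}$, $D=pY$ and $\lambda u\ge p^9Y$. Each of the following four groups contributes at most $m_u$ to $N(u)=\sum_kN(u;q,k)$:

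- $k=0$, by (IV.8);
- $\|k\|\ge2$, by (IV.8);
- $k=\mathbf 1_v$ with $u-v>X$, by (IV.8);
- $k=\mathbf 1_v$ with $v\le u$ and $1+n_v\le e^{\lambda u/2}$, by (IV.7).

The terms $k=\mathbf 1_v$ with $v>u$ vanish. Consequently,
$$N(u)\le4m_u+\sum_{v\text{ crowded}}m_v\,N(u-v+1). \tag{IV.9}$$

A crowded level has $v\ge u/2$ and $n_v\ge u^{20}$. By (IV.1), it also has $m_v\ge u^{20}n_v$. So (IV.3) gives
$$g_v(j)\ge ja_v-1,\qquad h_v(j)\le ja_v+1\qquad(1\le j\le u). \tag{IV.10}$$
For crowded $v<u$, removing $u\mathbf 1_u$ and adding $u\mathbf 1_v$ shows that $a_v\le a_u+1$. The choice of $u$ gives $1+n_v\le64(1+n_u)$. Thus $m_v\le400m_u$.

If every crowded level had $u-v<p^2$, then (IV.9) would give
$$N(u)/m_u\le4+400p^2N(p^2)\le e^{p^3}.$$
This contradicts (III.2), because $S(u)^\epsilon\ge a_q^\epsilon\ge p^{10}$. Hence there is a crowded level $v=u-x$ with $p^2\le x\le X$.

*Step 3: the levels $u$ and $v$ transfer energy from $q$ to $p$.* Set
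$$j=\Big\lceil\frac{p^3Y}{s_q}\Big\rceil,\qquad j_1=\Big\lfloor\frac{q-1}{x+1}\Big\rfloor,\qquad j_2=\Big\lceil\frac{jp}{x-1}\Big\rceil .$$
Then $p^2X\le jp\le q$ and $p^4Y\le jps_q\le2p^4Y$.

First remove $\mathbf 1_q+j_1\mathbf 1_v$ and add $j_1\mathbf 1_u$. Separately, remove $j_2\mathbf 1_u$ and add $j_2\mathbf 1_v+j\mathbf 1_p$. Both exchanges satisfy the energy condition of (IV.2). By (IV.10), they give
$$j_1(a_u-a_v)\le a_q+O(Y),\qquad g_p(j)\le j_2(a_u-a_v)+O(Y).$$
The first inequality also holds when $v=q$, by (IV.10) applied to $j_1+1$.

Since $x\ge p^2$, $x\le jp/p^2$ and $x\le q/p^8$, we have $j_2/j_1\le(jp/q)(1+O(p^{-2}))$. Therefore
$$g_p(j)\le jp\,s_q\big(1+O(p^{-2})\big). \tag{IV.11}$$
We show that this is impossible.

Suppose that $j<n_pp^{2B}$. Then (IV.3) and the definition of a drop give
$$g_p(j)\ge j\big(ps_p-(2B+1)\log p\big)\ge j(ps_q+5\log p),$$
which contradicts (IV.11).

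Suppose that $j\ge n_pp^{2B}$. If $\log q\le n_pp^6$, then (IV.4) gives $g_p(j)\ge p^{B-6}Y/16$. If instead $\log q>n_pp^6\ge L_q$, then (III.2) gives $a_q\le S(q)\le(\log q)^{1/\epsilon}$. Hence $j\ge1/s_q\ge\sqrt q$, and (IV.4) gives $g_p(j)\ge p^BY/32$. Both bounds contradict (IV.11), whose right side is at most $3p^4Y$. $\square$

**IV.D.** *Proof of Theorem II.3.* Let $(p,q)$ be a drop, let $(p',q')$ be the next one, and put $\delta=s_q/p$. There is no drop between $q$ and $p'$. So (IV.5) and Lemma IV.2 give
$$s_{p'}\ge s_q-3A\,\frac{\log q}q\ge s_q-\delta .$$
In particular, $\log m_{p'}\ge(p-1)\delta p'$.

Lemmas IV.2 and IV.3, together with (IV.6), give $\log L_{q'}\le\log(n_{p'}p'^6)\le2\delta p'$. By (III.2),
$$S(q')\le e^{2\delta p'/\epsilon}.$$
On the other hand, with $j=\lfloor q'/p'\rfloor$,
$$S(q')\ge\log\binom{m_{p'}+j-1}{j}\ge\min(j,\,m_{p'}-1)\log2 .$$
For large $p$, our lower bound on $m_{p'}$ forces the minimum to be $j$. Hence $\log(1+q')\le3\delta p'/\epsilon$. Lemma IV.1 now yields
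$$s_{q'}\ge s_{p'}-3\delta/\epsilon-\delta\ge s_q\Big(1-\frac5{\epsilon p}\Big).$$
Since $\sum1/p_i<\infty$, the numbers $s_q$ stay bounded away from zero along the infinite sequence of drops. This contradicts (IV.1). Thus (R) holds, and Proposition II.2 gives the remaining assertions. $\square$

## Appendix A. A switching inequality

In this appendix we prove the estimate used in Step 1 of Proposition III.1. The method is the usual combinatorial one of switching and double counting.

**Lemma A.1.** *The $P_E$-probability that the profile is not $C_0$-stable is $O(1/C_0)$, with an absolute implied constant.*

*Proof.* Fix $y,k,l,\chi$, and put $R=C_0y^2\kappa(k)\kappa(l)$. The sum of $1/R$ over all these data is $O(1/C_0)$. So it suffices to show that (III.1) fails, for these data, for at most $N(E)/R$ configurations.

Write $c=c^-+c^+$, where $c^+$ is the part in the levels $\ge y$. Then $|c^+|\le E-\chi$, and the profile $n$ of $c^+$ satisfies $n\ge l$. Applying $(*)$ for each $c^+$, we see that the number of failures is at most $\Sigma/R$, where
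$$\Sigma=N(r;y,k)\sum_{c^+}\prod_t\binom{n_t}{l_t}\binom{m_t+n_t-1}{l_t}^{-1}\binom{n_t+k_t}{k_t}^{-1}.$$

We have
$$\prod_t\binom{n_t}{l_t}=\sum_z\prod_i\binom{c_i^+}{z_i},$$
where $z\le c^+$ runs over the configurations with profile $l$. Put $c^*=c^+-z$. It has profile $n^*=n-l$ and energy at most $E-r$. For fixed $c^*$, expansion of $\prod_i(1-\zeta)^{-c_i^*-1}$ in each level gives
$$\sum_z\prod_i\binom{c_i^*+z_i}{z_i}=\prod_t\binom{m_t+n_t-1}{l_t}.$$
Therefore
$$\Sigma\le N(r;y,k)\sum_{c^*}\prod_t\binom{n_t^*+k_t}{k_t}^{-1},$$
the sum being over all $c^*$ supported in the levels $\ge y$ with $|c^*|\le E-r$.

Now add to $c^*$ any configuration $c'$ counted by $N(r;y,k)$. The sum has energy at most $E$. It determines $n^*$ and the part of $c'$ below level $y$. Hence it arises from at most $\prod_t\binom{n_t^*+k_t}{k_t}$ pairs $(c^*,c')$. This shows that $\Sigma\le N(E)$. $\square$

## Appendix B. Kronecker systems without a classical limit

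Here we complete the proof of Theorem II.5. Assume that $\liminf\log f(x)/\log x=0$. Isolated clusters of generators are a familiar way of destroying a ratio limit (compare [B], [BB2]). Our task is to pass a jump of $N$ from one scale to the next while keeping every cluster below the permitted size.

A *stage* consists of a large number $d$ of algebraically independent frequencies in $(1,\sqrt d\,]$, with counting function $\mathcal N$, and an energy $E\le d^{3/2}$ such that
$$\log\mathcal N(E)\ge30f(d^2). \tag{B.1}$$
Its *ratio* is $\mathcal N(E-1)/\mathcal N(E)$.

For the first stage, take a large $d$ with $f(d^2)\le d^{1/3}$. Choose $d$ frequencies just below $2$, and let $E=2n$ with $n=\lfloor\sqrt d\rfloor$. Then $\mathcal N(E)=\binom{d+n}n$, so (B.1) holds. The ratio is $n/(d+n)$.

**Lemma B.1.** *Every stage can be enlarged, by frequencies exceeding $d^3-1$, to a stage $(d',\mathcal N',E')$ with the following properties.*

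1. *$E'\ge d^3$, and $d'$ and $\mathcal N'(E')$ are as large as we please.*
2. *The ratio increases by at most $4\mathcal N(E)^{-1/2}$.*
3. *For each new frequency $\omega$, let $\nu'(\omega)$ be the number of frequencies up to $\omega$. Then $\log\nu'(\omega)\le\lambda-f(\lambda)$ for some $\lambda$ with $d\le\lambda\le\log\mathcal N'(\omega)$, and $\log\nu'(\omega)\le 2\omega/d$.*

*Proof.* *Step 1: the old system.* Comparison with the volume of a simplex gives
$$\frac{y^d}{d!\prod\omega}\le\mathcal N(y)\le\frac{(y+d^{3/2})^d}{d!\prod\omega}.$$
Put $x=d^3$ and $V=(x-1)^d/(d!\prod\omega)$. Then
$$d^d\le V\le e^{d^2},\qquad \mathcal N(E)\le V\le\mathcal N(x-1),\qquad \mathcal N(E+ix)\le2i^dV\quad(i\ge1).$$
Let $Q=V\mathcal N(E)^{-1/2}$, so that $Q\ge V^{1/2}\ge2^{d+1}$. Using $i^d\le2^{d(i-1)}$, we get
$$\sum_{i\ge1}\mathcal N(E+ix)\,Q^{-i}\le4\mathcal N(E)^{1/2}. \tag{B.2}$$

*Step 2: the new clusters.* Define
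$$\lambda_0=\log V,\qquad M_i=\big\lfloor\tfrac12e^{\lambda_i-f(\lambda_i)}\big\rfloor,\qquad\lambda_{i+1}=\log(M_i^2/2).$$
Inductively, $2\lambda_i-6f(\lambda_i)\le\lambda_{i+1}\le2\lambda_i$ and $f(\lambda_i)\le2^{i/2}f(d^2)$. Hence $\lambda_i\ge2^i(\lambda_0-11f(d^2))$ and $\log M_i\ge2^i(\lambda_0-14f(d^2))$. By (B.1),
$$2^i(\log Q+1)\le\log M_i\le2^i\lambda_0\le2^id^2. \tag{B.3}$$
Since $2\log Q\ge\lambda_0$, this gives $M_{i+1}\ge2M_i$. As $M_0\ge d$, we have $d+M_0+\dots+M_i\le2M_i$.

Adjoin $M_i$ copies of the frequency $2^ix$ for $0\le i\le I$, where $I$ is large and will be chosen below. Then $M_I\le d'\le2M_I$.

*Step 3: the new jump.* Let $A_j$ be the number of configurations of the new modes with energy $jx$. It grows polynomially in $j$, so some $J$ maximizes $A_jQ^{-j}$. Put $E'=E+Jx$. Since $E<x$ and $A_{J-i}\le A_JQ^{-i}$, inequality (B.2) gives
$$\mathcal N'(E')\ge A_J\,\mathcal N(E),\qquad\mathcal N'(E'-1)\le A_J\big(\mathcal N(E-1)+4\mathcal N(E)^{1/2}\big).$$
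This proves property 2.

*Step 4: the result is a stage.* We have $A_JQ^{-J}\ge A_0=1$ and
$$A_JQ^{-J/2}\le(1-Q^{-1/2})^{-d'}\le2^{d'},$$
so $J\le d'$. For large $I$ it follows that $E'\le d'^{3/2}$. All frequencies are at most $x\log d'\le\sqrt{d'}$.

Let $n=\lfloor e^{-1}M_IQ^{-2^I}\rfloor$. By (B.3), $n\ge\frac14e^{2^I}\ge\frac18d'^{1/d^2}$. Placing $n$ quanta in the last cluster gives
$$A_{2^In}\ge(M_I/n)^n\ge e^nQ^{2^In}.$$
Therefore $A_J\ge e^n$. In particular $J\ge1$ and $\log\mathcal N'(E')\ge\frac18d'^{1/d^2}$.

Now choose a large $z$ with $f(z)\le z^{1/(8d^2)}$, and take $I$ maximal subject to $d'^2\le z$. Since $2M_{I+1}\le M_I^2$, we have $z\le d'^4$. Thus $f(d'^2)\le d'^{1/(2d^2)}$. For large $z$, this gives (B.1) for the new system, and property 1.

*Step 5: independence.* Move the frequencies of the $i$-th cluster into $(2^ix-\eta,\,2^ix-\eta/2)$, so that all frequencies become algebraically independent. For small $\eta$, this changes neither $\mathcal N'(E')$ nor $\mathcal N'(E'-1)$.

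A frequency $\omega$ in the $i$-th cluster satisfies $\log\mathcal N'(\omega)\ge\lambda_i$. For $i=0$ this holds because $\omega>x-1$. For $i\ge1$, all pairs of quanta from the preceding cluster have energy below $\omega$. Finally, $\nu'(\omega)\le2M_i\le e^{\lambda_i-f(\lambda_i)}$ and $d\le\lambda_i\le2^id^2\le2\omega/d$. This is property 3. $\square$

*Proof of Theorem II.5.* Iterate Lemma B.1, making $\mathcal N(E)$ grow so fast that all ratios stay below $1/2$. The union of the stages is the positive part of a Kronecker system.

The frequencies added to a stage exceed its energy $E$. Hence $N(E-1)/N(E)\le1/2$ at the energy of every stage, and (R) fails. By property 3, $\log\nu(E)=o(E)$, so (II.1) holds.

Since $f(x)/\sqrt x$ is nonincreasing, $x-f(x)$ is increasing for large $x$. Property 3, applied to the largest frequency not exceeding $E$, then gives $\nu(E)\le N(E)e^{-f(S(E))}$ for all large $E$. By Proposition II.2, the states $\tau_E$ have no limit. $\square$
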